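\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\title[Monotonicity of transition fronts]{\bf Monotonicity of transition fronts\\ for arbitrary reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that fronts of heterogeneous reaction-diffusion equations in divergence form are increasing in time, with no stability, sign or nondegeneracy condition on the reaction term. In an arbitrary medium, of any dimension, this holds as soon as the front stays above the invaded state and approaches its limits at an explicit algebraic rate. For waves in periodic or stationary random media no rate is needed, and the existence of a limit behind the front is part of the conclusion. Both results follow from an energy estimate for the difference between a solution and its minimum over later times.
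\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the monotonicity in time of fronts for the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t u=\dv(A(x)\nabla u)+f(x,u), & t\in\R,\ x\in\Omega,\\
\nu\cdot A(x)\nabla u=0, & t\in\R,\ x\in\partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is an unbounded domain of $\R^N$ with outer normal $\nu$, possibly the whole space. A front describes the replacement of a steady state $p_-$ by a larger one $p_+$. One expects this to occur at each point without any step back, that is, $\partial_t u>0$. Many uniqueness and stability proofs start from this property.

The reference result in general media is due to Berestycki and Hamel \cite{BH12}. It states that transition fronts in which $p_+$ invades $p_-$, with $\inf(p_+-p_-)>0$, are increasing in time provided that, for some $\delta>0$,
\begin{equation}\label{stab}
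f(x,\cdot)\ \text{ is nonincreasing in }(-\infty,p_-(x)+\delta]\text{ and in }[p_+(x)-\delta,+\infty).
\end{equation}
The proof compares $u$ with its translates in time, following the sliding method \cite{BN}, and \eqref{stab} is what makes the comparison possible far from the interface. This condition fits bistable and ignition reactions, for which we also refer to \cite{GH,Z}. It excludes the Fisher-KPP equation, and more generally the invasion of unstable states. Such invasions have been treated when the equation has more structure. For pulsating fronts in periodic media, see Berestycki and Hamel \cite{BH02}, Berestycki, Hamel and Roques \cite{BHR} and Hamel \cite{H}, and for systems Deng, Ducrot and Griette \cite{DDG}. There, the linear instability of $p_-$ is used to describe the tail of the front, and the sliding starts from this description. In one-dimensional random media, monotone waves of ignition type have been constructed by Nolen and Ryzhik \cite{NR}.

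All these results require some knowledge of $f$ near the limiting states. On the other hand, for planar waves of $\partial_tu=\Delta u+f(u)$, the phase plane shows that every wave lying between its limits is monotone, whatever $f$ is. It is natural to ask whether the same is true in heterogeneous media and in higher dimension.

We give a positive answer in two settings. In the first one the medium and the shape of the front are arbitrary, and we ask for an algebraic rate of convergence to the limits. In the second one the medium and the wave are statistically invariant under translations, and no rate is required. The idea is to compare $u$ with all its later translates at once, through the function
\begin{equation}\label{v}
v(t,x):=u(t,x)-\min_{t\leq t'\leq T}u(t',x),
\end{equation}
and to do so by means of the energy instead of the maximum principle. A front dissipates an infinite amount of energy, but we show in Theorem \ref{thm:back} that the part dissipated where $\partial_tu<0$ is controlled by $v$, which is small in the tails.

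Two classical devices enter the proof. One is the invariance of the total energy when two functions are replaced by their minimum and maximum, familiar from the theory of minimal solutions, see Moser \cite{M}. The other is the localization of the energy by slowly varying weights, as in the theory of extended gradient systems of Gallay and Slijep\v{c}evi\'c \cite{GS}. The conclusion is akin to Middleton's theorem \cite{Mi} on the forward motion of sliding states. Since the method is variational, it does not cover the general advection terms allowed in \cite{BH02,BH12,H}.

\subsection{Hypotheses and main results}

Throughout the paper, $\Omega$ is connected and uniformly of class $C^{2,\alpha}$, for some $\alpha\in(0,1)$. The matrix field $A$ is symmetric, bounded in $C^{1,\alpha}(\overline\Omega)$, and satisfies $\Lambda^{-1}I\leq A\leq\Lambda I$. On each set $\Omega\times[-M,M]$, the function $f(x,s)$ is bounded, uniformly $\alpha$-H\"older continuous in $x$ and uniformly Lipschitz continuous in $s$. Solutions are classical, bounded and defined for all $t\in\R$.

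\begin{definition}\label{def:tr}
Let $\eta:[0,+\infty)\to[0,+\infty)$ be nonincreasing and tend to $0$ at infinity. A solution $u$ of \eqref{eq} is a {\em transition from $p_-$ to $p_+$ with rate $\eta$} if there is a function $\sigma:\Omega\to\R$ such that
$$\forall x\in\Omega,\ s\geq0,\qquad |u(\sigma(x)\pm s,x)-p_\pm(x)|\leq\eta(s).$$
\end{definition}

Nothing is assumed on $\sigma$, hence on the shape of the level sets. The definition includes the invasions of \cite{BH12} that move with positive speed, in the sense that the geodesic distance between the interfaces at times $t$ and $t'$ is at least $c|t-t'|-C$, with $c>0$. Indeed, if $\sigma(x)$ is the time at which the interface passes $x$, then at the times $\sigma(x)\pm s$ the point $x$ is at distance at least $cs-C'$ from it. In that case $\eta$ is, up to a linear change of variable, the spatial rate of decay of the tails.

\begin{theorem}\label{thm:gen}
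Let $d\geq1$ be such that $|\Omega\cap B_r|=O(r^d)$ as $r\to+\infty$. Let $u$ be a transition from $p_-$ to $p_+$ such that $u\geq p_-$, with a rate satisfying
\begin{equation}\label{rate}
\lim_{r\to+\infty}r^{d-2}\int_r^{r^2}\eta^2(s)\,ds=0.
\end{equation}
Then either $u$ is independent of $t$, or $\partial_tu>0$ in $\R\times\overline\Omega$.
\end{theorem}

One can always take $d=N$, and $d=1$ in cylinders with bounded sections. Condition \eqref{rate} holds if
$$\eta(s)=o(s^{-1/4})\ \ (d=1),\qquad \eta\in L^2\ \ (d=2),\qquad \eta(s)=o(s^{-(d-1)/2})\ \ (d>2).$$
In particular, all fronts with positive speed and exponential tails that lie above the invaded state are monotone. When $p_-$ is linearly unstable and $p_+$ is linearly stable the rate comes for free, and we obtain the monostable counterpart of the theorem of \cite{BH12}.

\begin{corollary}\label{cor:mono}
Let $\Omega=\R^N$. Assume that $f(\cdot,0)=f(\cdot,1)=0$ and that, for some $a>0$ and $\theta\in(0,1/2)$,
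$$\forall x\in\R^N,\ s\in[0,\theta]\cup[1-\theta,1],\qquad f(x,s)\geq a\min\{s,1-s\}.$$
Then any transition $0<u<1$ from $0$ to $1$, with any rate, satisfies $\partial_tu>0$.
\end{corollary}

We now turn to stationary media. Let $d\in\{1,\dots,N\}$ and identify $\Z^d$ with $\Z^d\times\{0\}\subset\R^N$. We assume that
\begin{equation}\label{per}
\Omega+\Z^d=\Omega,\qquad \mc C:=\Omega\cap\big([0,1)^d\times\R^{N-d}\big)\ \text{ is bounded}.
\end{equation}
Let $(\pi_k)_{k\in\Z^d}$ be a measure preserving action on a probability space $(\mc O,\mc F,\Pb)$. The coefficients depend on $\omega\in\mc O$, fulfil the above hypotheses uniformly in $\omega$, and satisfy
$$A(x+k,\omega)=A(x,\pi_k\omega),\qquad f(x+k,s,\omega)=f(x,s,\pi_k\omega).$$
This covers periodic, almost periodic and random media. In the spirit of the notion of Matano and Shen (see \cite{S,NR}), a wave is a solution which reproduces itself, after a delay, when the environment is shifted.

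\begin{definition}\label{def:wave}
A {\em wave} is a bounded measurable function $u(t,x,\omega)$ which solves \eqref{eq} for every $\omega$, and for which there are $\tau_1,\dots,\tau_d\in L^1(\mc O)$ such that
$$u(t,x+e_i,\omega)=u(t-\tau_i(\omega),x,\pi_{e_i}\omega),\qquad i=1,\dots,d,$$
where $e_1,\dots,e_d$ is the canonical basis of $\Z^d$.
\end{definition}

\begin{theorem}\label{thm:wave}
Assume \eqref{per} and let $u$ be a wave such that, for some function $p_-$,
\begin{equation}\label{ahead}
u(t,x,\omega)\geq p_-(x,\omega),\qquad \lim_{t\to-\infty}u(t,x,\omega)=p_-(x,\omega)\quad\text{pointwise}.
\end{equation}
Then, for almost every $\omega$, either $u$ is independent of $t$ or $\partial_tu>0$ in $\R\times\overline\Omega$. In particular, $u$ converges to a steady state as $t\to+\infty$.
\end{theorem}

The limit in \eqref{ahead} need not be uniform, so the wave may have unbounded width. When $\mc O$ is a single point we get the following.

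\begin{corollary}\label{cor:puls}
Assume \eqref{per} and let $A$, $f$ be $\Z^d$-periodic in $x$. Let $u(t,x)=\phi(x\cdot e-ct,x)$ be a solution of \eqref{eq}, where $e\in\R^d\times\{0\}$ is a unit vector, $c\neq0$, and $\phi(\xi,x)$ is $\Z^d$-periodic in $x$ and satisfies
$$p_-\leq\phi\leq p_+,\qquad\phi(+\infty,\cdot)=p_-\not\equiv p_+=\phi(-\infty,\cdot).$$
Then $\partial_\xi\phi<0$.
\end{corollary}

\section{The estimate on the backward motion}

We write $w^\pm:=\max\{\pm w,0\}$ and $\rho_R(x):=e^{-|x|/R}$. Given a solution $u$, we call $K$ the Lipschitz constant of $f(x,\cdot)$ on $[-\|u\|_\infty,\|u\|_\infty]$. By the parabolic Schauder estimates \cite{LSU}, the functions $\partial_tu$, $\nabla u$, $D^2u$ are bounded and, uniformly in $t$ and $x$,
\begin{equation}\label{schauder}
\begin{split}
\partial_tu(t+h,x)-\partial_tu(t,x)&=O(h^{\alpha/2}),\\
\nabla u(t+h,x)-\nabla u(t,x)&=O(h^{(1+\alpha)/2}).
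\end{split}
\end{equation}
The following estimate holds for every solution, not only for fronts.

\begin{theorem}\label{thm:back}
Let $u$ be a solution of \eqref{eq}, let $R\geq1$ and $t_0<T\leq t_0+4R^2$. Define $v$ by \eqref{v} and set
$$G(t):=\int_\Omega\rho_R\;v\,\big(v+(\partial_tu)^-\big)(t,x)\,dx.$$
Then, for some $C$ depending only on $\Lambda$ and $K$,
\begin{equation}\label{back}
\int_{t_0}^T\!\!\int_\Omega\rho_R\,|(\partial_tu)^-|^2\leq C\Big(G(t_0)+\frac1{R^2}\int_{t_0}^TG(t)\,dt\Big).
\end{equation}
\end{theorem}

\begin{proof}
We discretize time, so that the minimum in \eqref{v} involves finitely many functions. We then show that the energy of $u$, relative to that of this minimum, is bounded by $G$ and almost decreases in time. We write $\rho$ for $\rho_R$, and all integrals are over $\Omega$. Notice that $A\nabla\rho\cdot\nabla\rho\leq\Lambda\rho^2/R^2$.

\smallskip
{\em Step 1.} Expansion of the energy around $u$.\\
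Set $F(x,s):=\int_0^sf(x,s')\,ds'$ and
$$\mathbf e(w):=\tfrac12A\nabla w\cdot\nabla w-F(x,w).$$
Fix a time, and take $w\in W^{1,\infty}(\Omega)$ with $|u+w|\leq\|u\|_\infty$. Multiplying \eqref{eq} by $\rho w$ and integrating by parts, we get
$$\int\rho\,\big(A\nabla u\cdot\nabla w-f(x,u)w\big)=-\int\rho\, w\,\partial_tu-\int wA\nabla u\cdot\nabla\rho.$$
Taylor's formula for $F$ then gives
\begin{equation}\label{taylor}
\begin{split}
\int\rho\,\big(\mathbf e(u+w)-\mathbf e(u)\big)={}&-\int\rho\, w\,\partial_tu-\int wA\nabla u\cdot\nabla\rho\\
&+\frac12\int\rho A\nabla w\cdot\nabla w+\mc R,\qquad|\mc R|\leq\frac K2\int\rho w^2.
\end{split}
\end{equation}

\smallskip
{\em Step 2.} The discrete minimum.\\
Take an integer $n$ so large that $h:=(T-t_0)/n\leq1$, and call $t_k:=t_0+kh$, $u_k:=u(t_k,\cdot)$. Define
$$z_k:=\min_{k\leq j\leq n}u_j,\qquad v_k:=u_k-z_k.$$
These functions belong to $W^{1,\infty}(\Omega)$, and $0\leq v_k\leq v(t_k,\cdot)$, $v_n=0$. For $k<n$ we consider the increments
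$$\delta_k:=u_{k+1}-u_k,\qquad \zeta_k:=z_{k+1}-z_k,\qquad w_k:=v_{k+1}-v_k=\delta_k-\zeta_k.$$
The relation $z_k=\min\{u_k,z_{k+1}\}$ has three consequences. First, $\zeta_k=(z_{k+1}-u_k)^+$ satisfies $0\leq\zeta_k\leq\delta_k^+$. Thus $w_k$ lies between $0$ and $\delta_k$, and it equals $\delta_k$ where $\delta_k\leq0$. It follows that
\begin{equation}\label{between}
w_k\delta_k\geq w_k^2\geq(\delta_k^-)^2,\qquad |w_k|,\,\zeta_k\leq|\delta_k|=O(h).
\end{equation}
Second, $z_k=z_{k+1}$ on the open set $\{v_k>0\}$, whence
\begin{equation}\label{frozen}
v_{k+1}\nabla z_{k+1}-v_k\nabla z_k=w_k\nabla z_{k+1}\quad\text{a.e.}
\end{equation}
Third, $z_k$ and $u_k+\zeta_k$ are the minimum and the maximum of $u_k$ and $z_{k+1}$. Therefore
\begin{equation}\label{lattice}
\mathbf e(z_{k+1})-\mathbf e(z_k)=\mathbf e(u_k+\zeta_k)-\mathbf e(u_k)\quad\text{a.e.}
\end{equation}
This identity turns a variation of $z_k$, for which we have no equation, into a variation of $u_k$, to which \eqref{taylor} applies.

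\smallskip
{\em Step 3.} Upper bound for the relative energy.\\
We define
$$\mc E_k:=\int\rho\,\big(\mathbf e(u_k)-\mathbf e(z_k)\big)+\int v_kA\nabla z_k\cdot\nabla\rho,\qquad X_k:=\int\rho A\nabla v_k\cdot\nabla v_k.$$
Observe that $\mc E_n=0$. Using \eqref{taylor} at time $t_k$ with $w=-v_k$, we find
$$\mc E_k\leq-\int\rho\, v_k\,\partial_tu(t_k,\cdot)-\frac12X_k+\frac K2\int\rho v_k^2-\int v_kA\nabla v_k\cdot\nabla\rho.$$
The last term is at most $\frac14X_k+\Lambda\int\rho v_k^2$, because $R\geq1$. Hence, with $C_0:=1+K/2+\Lambda$,
\begin{equation}\label{upper}
\mc E_k+\tfrac14X_k\leq C_0\,G(t_k).
\end{equation}

\smallskip
{\em Step 4.} Variation of the relative energy.\\
From now on, the terms $O(\cdot)$ may depend on $u$ and $R$, but not on $k$ and $h$. We apply \eqref{taylor} at time $t_k$ twice. For $w=\delta_k$, the quadratic terms are $O(h^{1+\alpha})$ by \eqref{schauder}, and thus
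$$\int\rho\,\big(\mathbf e(u_{k+1})-\mathbf e(u_k)\big)=-\int\rho\,\delta_k\,\partial_tu(t_k,\cdot)-\int\delta_kA\nabla u_k\cdot\nabla\rho+O(h^{1+\alpha}).$$
For $w=\zeta_k$, we drop the nonnegative gradient term and use \eqref{lattice}:
$$\int\rho\,\big(\mathbf e(z_{k+1})-\mathbf e(z_k)\big)\geq-\int\rho\,\zeta_k\,\partial_tu(t_k,\cdot)-\int\zeta_kA\nabla u_k\cdot\nabla\rho+O(h^2).$$
Subtracting, and taking \eqref{frozen} into account, we obtain
$$\mc E_{k+1}-\mc E_k\leq-\int\rho\, w_k\,\partial_tu(t_k,\cdot)+\int w_kA\nabla(z_{k+1}-u_k)\cdot\nabla\rho+O(h^{1+\alpha}).$$
Here $z_{k+1}-u_k=\delta_k-v_{k+1}$. Moreover, \eqref{schauder} yields $\nabla\delta_k=O(h^{\alpha/2})$ and $\partial_tu(t_k,\cdot)=\delta_k/h+O(h^{\alpha/2})$. So, by \eqref{between} and Young's inequality,
\[\begin{split}
\mc E_{k+1}-\mc E_k&\leq-\frac1h\int\rho w_k^2-\int w_kA\nabla v_{k+1}\cdot\nabla\rho+O(h^{1+\alpha/2})\\
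&\leq-\frac1{2h}\int\rho\,(\delta_k^-)^2+\frac{\Lambda h}{2R^2}X_{k+1}+O(h^{1+\alpha/2}).
\end{split}\]

\smallskip
{\em Step 5.} Summation.\\
We eliminate $X_{k+1}$ by means of \eqref{upper}. With $\kappa:=2\Lambda/R^2$, this gives
$$(1+\kappa h)\,\mc E_{k+1}-\mc E_k\leq-\frac1{2h}\int\rho\,(\delta_k^-)^2+C_0\kappa h\,G(t_{k+1})+O(h^{1+\alpha/2}).$$
Multiply by $(1+\kappa h)^k$, which lies in $[1,e^{8\Lambda}]$ because $nh\leq4R^2$, and sum over $k=0,\dots,n-1$. The left-hand sides add up to $-\mc E_0$, and $\mc E_0\leq C_0G(t_0)$. Consequently,
$$\frac12\sum_{k=0}^{n-1}h\int\rho\,\Big(\frac{\delta_k^-}h\Big)^2\leq C_0G(t_0)+C_0e^{8\Lambda}\kappa\sum_{k=1}^{n}h\,G(t_k)+O(h^{\alpha/2}).$$
The function $G$ is continuous and $\partial_tu$ is uniformly continuous in $t$. Letting $n\to\infty$ we get \eqref{back}.
\end{proof}

The estimate will be used to show that $\partial_tu\geq0$. The strict inequality is then standard.

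\begin{lemma}\label{lem:strict}
If a solution of \eqref{eq} satisfies $\partial_tu\geq0$, then either it is independent of $t$ or $\partial_tu>0$ in $\R\times\overline\Omega$.
\end{lemma}

\begin{proof}
For $h>0$, the quotient $(u(t+h,x)-u(t,x))/h$ is a bounded nonnegative supersolution of $\partial_tw=\dv(A\nabla w)-Kw$, with the boundary condition of \eqref{eq}. It converges uniformly to $\partial_tu$ as $h\to0$. By comparison, for any $t_1$, the function $\partial_tu$ lies for $t\geq t_1$ above the solution of this linear problem with initial datum $\partial_tu(t_1,\cdot)$. Suppose that $\partial_tu$ vanishes somewhere at a time $t_2$. The strong maximum principle and Hopf's lemma imply that $\partial_tu(t_1,\cdot)\equiv0$ for all $t_1<t_2$. Thus $u$ is a steady state before $t_2$, and also afterwards by uniqueness for the Cauchy problem.
\end{proof}

\section{Fronts in general media}

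In a transition, $v$ is small in the tails, while during the passage of the front it is controlled by $(\partial_tu)^-$. This allows us to bound the left-hand side of \eqref{back} by a small fraction of the same quantity at a larger scale.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For $R\geq1$ we set
$$D(R):=\int_{-R^2}^{R^2}\int_\Omega\rho_R\,|(\partial_tu)^-|^2.$$
This is a nondecreasing function of $R$. The hypothesis on $\Omega$ gives $\int_\Omega\rho_R=O(R^d)$, and hence $D(R)=O(R^{d+2})$. By Lemma \ref{lem:strict}, it is enough to show that $D\equiv0$.

Apply Theorem \ref{thm:back} with $T=R^2$, and average over $t_0\in[-2R^2,-R^2]$. Calling $J:=[-2R^2,R^2]$, we get
\begin{equation}\label{D<v}
D(R)\leq\frac C{R^2}\int_J\int_\Omega\rho_R\,\big(v^2+|(\partial_tu)^-|^2\big).
\end{equation}

Let $\eps\in(0,1)$ and $L:=\eps R$. Fix $x\in\Omega$, write $\sigma=\sigma(x)$, and take $t\in J$. If $t\leq\sigma-L$, the inequality $u\geq p_-$ yields
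$$v(t,x)\leq u(t,x)-p_-(x)\leq\eta(\sigma-t).$$
If $t\geq\sigma+L$, then $u(t',x)$ is within $\eta(t-\sigma)$ of $p_+(x)$ for all $t'\geq t$, and so $v(t,x)\leq2\eta(t-\sigma)$. If $|t-\sigma|<L$, we treat separately the decrease of $u(\cdot,x)$ before and after the time $\sigma+L$, and we find
$$v(t,x)\leq\int_{J\cap[\sigma-L,\sigma+L]}(\partial_tu)^-(t',x)\,dt'+2\eta(L).$$
We square these three bounds and integrate them in $t$. Since $\eta$ is nonincreasing and $|J|=3R^2$, the result is
\[\begin{split}
\int_Jv^2\,dt&\leq8L^2\int_J|(\partial_tu)^-|^2dt+16L\,\eta^2(L)+5\int_L^{L+3R^2}\eta^2\\
&\leq8L^2\int_J|(\partial_tu)^-|^2dt+37\int_{L/2}^{4R^2}\eta^2.
\end{split}\]
The function $\sigma$ no longer appears. Inserting this in \eqref{D<v}, and using $\rho_R\leq\rho_{2R}$ and $J\subset[-4R^2,4R^2]$, we obtain
\begin{equation}\label{iter}
D(R)\leq C\big(\eps^2+R^{-2}\big)D(2R)+\beta(R),\qquad\beta(R):=CR^{d-2}\int_{\eps R/2}^{4R^2}\eta^2,
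\end{equation}
with $C$ independent of $\eps$ and $R$. We fix $\eps$ in such a way that $C(\eps^2+R^{-2})\leq2^{-d-3}$ for $R$ large.

Let us check that $\beta(R)\to0$. Call $r:=\eps R/2$ and $m:=16/\eps^2$, so that $4R^2=mr^2$. For $r\geq2$, the monotonicity of $\eta$ gives
$$\int_{r^2}^{mr^2}\eta^2\leq mr^2\eta^2(r^2)\leq2m\int_r^{r^2}\eta^2.$$
Thus $\beta(R)$ is bounded by a constant times $r^{d-2}\int_r^{r^2}\eta^2$, which tends to $0$ by \eqref{rate}.

Iterating \eqref{iter}, we find for $R$ large and all $n\geq1$
$$D(R)\leq2^{-n(d+3)}D(2^nR)+2\sup_{R'\geq R}\beta(R').$$
The first term tends to $0$ as $n\to\infty$, because $D(R)=O(R^{d+2})$. It follows that $D(R)\to0$ as $R\to+\infty$. Being nonnegative and nondecreasing, $D$ vanishes identically.
\end{proof}

\subsection{The monostable case}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
We show that $u$ is a transition with an exponential rate, for the same function $\sigma$. Theorem \ref{thm:gen} then applies.

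Take $r\geq1$ so large that the principal Dirichlet eigenvalue of $-\dv(A\nabla)$ in any ball of radius $r$ is at most $a/2$. Since $|f(x,u)|\leq Ku$, the parabolic Harnack inequality provides $\gamma\in(0,\theta)$ such that
\begin{equation}\label{harnack}
\forall t\in\R,\ |x-y|\leq r,\qquad u(t+1,y)\geq\gamma\, u(t,x).
\end{equation}
Choose $L$ with $\eta(L)<\gamma\theta$. Then
\begin{equation}\label{late}
u(t,x)\geq\gamma\theta\ \Longrightarrow\ t>\sigma(x)-L.
\end{equation}

We start with the tail ahead of the front. Fix $(t,x)$, call $m:=\gamma u(t,x)<\theta$, and let $\varphi>0$ be the principal eigenfunction in $B_r(x)$, with $\max\varphi=1$. The function $me^{a(t'-t-1)/2}\varphi(y)$ lies below $u$ at the time $t'=t+1$, by \eqref{harnack}. It is a subsolution in $B_r(x)$ up to the time
$$t^*:=t+1+\frac2a\log\frac\theta m,$$
at which its maximum equals $\theta$. Hence $u(t^*,\cdot)\geq\theta$ somewhere in $B_r(x)$. By \eqref{harnack} and \eqref{late}, $t^*+1>\sigma(x)-L$. This means that
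$$u(t,x)\leq Ce^{-a(\sigma(x)-t)/2},$$
with $C$ independent of $t$ and $x$.

We pass to the other tail. We have $u(\sigma(x)+L,x)\geq1-\theta>\theta$. So \eqref{harnack} and \eqref{late} imply $\sigma(y)\leq\sigma(x)+L'$ for $|x-y|\leq1$, where $L':=2L+1$. Therefore $\sigma(y)\leq\sigma(x)+L'(1+|x-y|)$ for all $x,y$. Fix $x$ and $\ell\geq1$, and set $t_1:=\sigma(x)+L+L'(1+\ell)$. In $[t_1,+\infty)\times B_\ell(x)$, the function $w:=1-u$ is smaller than $\theta$, and thus it satisfies
$$\partial_tw\leq\dv(A\nabla w)-aw.$$
For $\mu>0$ small enough, depending only on $a$, $N$ and the $C^1$ norm of $A$, the function
$$e^{-a(t-t_1)}+\exp\Big(\mu\big(\sqrt{1+|y-x|^2}-\ell\big)\Big)$$
satisfies the opposite inequality. It is larger than $1$ on the parabolic boundary of the cylinder. By comparison,
$$\forall t\geq t_1+\ell,\qquad 1-u(t,x)\leq e^{-a\ell}+e^{\mu(1-\ell)}.$$
As $\ell\geq1$ is arbitrary, $1-u(t,x)$ decays exponentially in $t-\sigma(x)$, uniformly in $x$.
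\end{proof}

\begin{remark}
Neither the inequality $u\geq p_-$ nor the condition on the rate can be dropped from Theorem \ref{thm:gen}. The planar waves of $\partial_tu=\Delta u+u-u^3$ with speed $c\in(0,2)$ are transitions from $0$ to $1$ with exponential rate, and they oscillate around $0$. As for the rate, Fila and Yanagida \cite{FY} have found, for $N\geq3$ and some supercritical exponents $q$, positive bounded solutions of $\partial_tu=\Delta u+u^q$ in $\R\times\R^N$ which tend uniformly to $0$ as $t\to\pm\infty$. These are nonmonotone transitions with $p_-=p_+=0$. We do not know the optimal form of \eqref{rate}, nor whether a rate is needed when $\inf(p_+-p_-)>0$.
\end{remark}

\section{Waves in stationary media}

For a wave, each cell contributes on average the same amount to the left-hand side of \eqref{back}. It is then sufficient to show that the right-hand side is small compared with the number of cells, and this requires no rate.

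\begin{proof}[Proof of Theorem \ref{thm:wave}]
By composing the relations of Definition \ref{def:wave} and their inverses, we find for each $k\in\Z^d$ a random variable $\tau(k,\cdot)$ such that
\begin{equation}\label{cov}
u(t,x+k,\omega)=u(t-\tau(k,\omega),x,\pi_k\omega),\qquad\E|\tau(k,\cdot)|\leq C|k|.
\end{equation}
Letting $t\to-\infty$, we also get $p_-(x+k,\omega)=p_-(x,\pi_k\omega)$. Fix $S_0>0$ and define, for $S\geq S_0$,
$$I(\omega):=\int_{-S_0}^{S_0}\int_{\mc C}|(\partial_tu)^-|^2,\qquad H_S(\omega):=\sup_{t\leq-S}\int_{\mc C}\big(u(t,x,\omega)-p_-(x,\omega)\big)\,dx.$$
These random variables are bounded, uniformly in $S$. By \eqref{ahead} and dominated convergence, $\E H_S\to0$ as $S\to+\infty$. We want to show that $\E I=0$.

Let $R$ be large and $S:=R^{3/2}$. For each $\omega$ we apply Theorem \ref{thm:back} with $t_0=-2S$ and $T=2S$; the constant there does not depend on $\omega$. Since $\mc C$ is bounded, $\rho_R$ is comparable on $\mc C+k$ to $e^{-|k|/R}$, uniformly in $k$ and $R\geq1$. The sum of these numbers over $\Z^d$ is comparable to $R^d$. Consider the events $\mc B_k:=\{|\tau(k,\cdot)|>S\}$. By \eqref{cov} and Markov's inequality,
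\begin{equation}\label{bad}
\sum_{k\in\Z^d}e^{-|k|/R}\,\Pb(\mc B_k)\leq\frac{CR^{d+1}}S=o(R^d).
\end{equation}

Suppose that $\omega\notin\mc B_k$. Then \eqref{cov} yields
$$\int_{-2S}^{2S}\int_{\mc C+k}|(\partial_tu)^-|^2\geq I(\pi_k\omega).$$
Since $0\leq v\leq u-p_-$, it also yields
$$\int_{\mc C+k}v(-2S,x,\omega)\,dx\leq H_S(\pi_k\omega).$$
Recall that $\pi_k$ preserves $\Pb$, and that $I$, $v$ and $\partial_tu$ are bounded. Summing over $k$ and using \eqref{bad}, we deduce that, for some $c>0$,
$$\E\int_{-2S}^{2S}\int_\Omega\rho_R\,|(\partial_tu)^-|^2\geq cR^d\,\E I-o(R^d),$$
whereas
$$\E\,G(-2S)\leq CR^d\,\E H_S+o(R^d)=o(R^d).$$
For the last term in \eqref{back}, the trivial bound $G\leq CR^d$ is enough:
$$\frac1{R^2}\int_{-2S}^{2S}G\leq CR^{d-1/2}.$$
Taking the expectation in \eqref{back}, dividing by $R^d$ and letting $R\to+\infty$, we conclude that $\E I=0$.

As $S_0$ is arbitrary, $\partial_tu\geq0$ in $\R\times\mc C$ almost surely. By \eqref{cov}, the same is true in every cell $\mc C+k$. The alternative now follows from Lemma \ref{lem:strict}, and the convergence to a steady state from monotonicity and parabolic estimates.
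\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:puls}]
The function $u$ is a wave, with $\mc O$ reduced to a point and $\tau_i=e\cdot e_i/c$. It is not independent of $t$, because $p_-\not\equiv p_+$. If $c>0$, then \eqref{ahead} holds and Theorem \ref{thm:wave} gives $-c\,\partial_\xi\phi=\partial_tu>0$. If $c<0$, we apply the theorem to $-u$, which solves \eqref{eq} with the reaction term $-f(x,-s)$ and fulfils \eqref{ahead} with $-p_+$ in place of $p_-$. This gives $c\,\partial_\xi\phi>0$. In both cases $\partial_\xi\phi<0$.
\end{proof}

\end{document}
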